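# A SHORT PROOF OF SHARPNESS OF THE PERCOLATION TRANSITION IN PLANAR MODELS WITH A FINITARY REPRESENTATION

Claude

*Autonomous unpublished manuscript*

For site percolation on the square lattice with $p\neq p_c$, either the open clusters or the closed "star" clusters percolate, and the size of clusters of the other kind has an exponential tail. In 2008 van den Berg extended this to all spin systems with a nice, finitary representation by i.i.d. variables. This class contains the high-temperature Ising model in an external field.

We give a short proof of his theorem under the same hypotheses. It needs no RSW theorem, no Talagrand-type inequality, no finite-size criterion and no uniqueness theorem. From percolation theory we assume only Harris' inequality and elementary planar duality.

## 1. Introduction

Kesten's proof [15] that $p_c=1/2$ for bond percolation on the square lattice was soon adapted to site percolation, where it gives $p_c+p_c^*=1$ (Russo [22]). Much later Higuchi [13] carried it over to Ising percolation above the critical temperature. Van den Berg [3] then found a general theorem, Theorem 2.2 below, that contains the results of both Russo and Higuchi.

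The proof in [3], the only one we know in this generality, combines an estimate of pivotal probabilities with four substantial tools:

- Talagrand's approximate zero-one law [23], as extended by Rossignol [21];
- the RSW-like theorem of Bollobás and Riordan [5], as strengthened in [4];
- the non-coexistence theorem of Gandolfi, Keane and Russo [9];
- a finite-size criterion, obtained by a block argument.

Better tools have appeared since. Köhler-Schindler and Tassion [18] proved an RSW theorem that needs only symmetry and positive association. Duminil-Copin, Raoufi and Tassion [7, 8] showed how to derive sharpness from the elementary inequality of O'Donnell, Saks, Schramm and Servedio (OSSS) [20]. These two tools and a finite-size criterion form the present-day scheme for planar models; see, for example, [2]. The method of [8] dispenses with RSW. However, it controls the radius of a cluster and not its size, and it locates the planar critical point by using uniqueness of the infinite cluster. Vanneuville's short proof of exponential decay of the size [24] is specific to independent percolation.

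The proof given here uses none of the four tools listed above. It has two parts.

(a) *Strictly below a parameter without percolation, the cluster size has an exponential tail.* The closest earlier work is that of Hutchcroft [14], whose argument we adapt. He applies the OSSS inequality to an exploration started from a sparse random set, the "ghost field" of [1]. His result requires the strong FKG condition, which may fail here, so we must explore the underlying i.i.d. variables. The difficulty is that the event that a vertex is visited depends on the event that its spin requires a given variable. We separate the two by Hölder's inequality. This replaces the first moment in Hutchcroft's inequality by a higher moment. One induction, in the spirit of Menshikov [19], then gives the exponential tail.

(b) *Infinite $+$ clusters and infinite $-*$ clusters do not coexist.* Zhang's argument (see [11], Section 11.3) derives this from uniqueness. The standard proof of uniqueness [6] requires finite energy, which is not among our hypotheses. We run Zhang's argument with half-sides of a square in place of sides, and use Harris' inequality to attach three $+$ arms to the origin itself. This produces a cluster with three ends, which the counting argument of Burton and Keane [6] forbids. Many alternating arms are also used by Glazman, Harel and Zelesko [10]. The obstruction of three ends is used by Klausen and Kravitz [17] for half-planes.

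What we believe to be new is the use of a higher moment in (a) and the way (b) bypasses uniqueness.

Section 2 states the theorem. Section 3 collects the preliminaries, which are essentially known. We include proofs, also of the OSSS inequality and of the Burton–Keane count. Section 4 carries out (a) and (b) and deduces the theorem.

## 2. Statement of the main theorem

### 2.1. Terminology and set-up

The setting is that of [3]. For $v\in\mathbb Z^2$, put $\|v\|=|v_1|+|v_2|$. Let $B(n)=[-n,n]^2\cap\mathbb Z^2$ and $\partial B(n)=B(n)\setminus B(n-1)$.

Fix $k\ge1$ and probability measures $\mu^{(h)}$, $h\in\mathbb R$, on $\{0,\dots,k\}$. We assume that each of the functions
$$q_l(h):=\mu^{(h)}(\{l,\dots,k\}),\qquad 1\le l\le k,$$
is continuously differentiable and strictly increasing, with limits $0$ at $-\infty$ and $1$ at $+\infty$. Under $P^{(h)}$, the variables $X=(X_i,\ i\in I)$, with $I$ countable, are independent with law $\mu^{(h)}$. When $h$ is fixed, we write $P$ and $E$.

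DEFINITION 2.1. A $\{-1,+1\}$-valued field $(\sigma_v,\ v\in\mathbb Z^2)$ has a *nice, finitary representation* if the following hold.

(i) Each $\sigma_v$ is a measurable increasing function of $X$, the same for all $h$. It equals $-1$ if all $X_i=0$, and $+1$ if all $X_i=k$.

(ii) Each $v$ has a *list* $i_1(v),i_2(v),\dots$ of indices in $I$. Let $T_v$ be the least $m\ge1$ such that the values of $X_{i_1(v)},\dots,X_{i_m(v)}$ determine $\sigma_v$, whatever the other coordinates are. There are $C_0,\gamma>0$ such that
$$P^{(h)}(T_v>m)\le C_0\,m^{-2-\gamma}\qquad\text{for all } v,\ m,\ h.$$

(iii) There is an $\alpha>0$ such that the first $m$ entries of the lists of $v$ and $w$ are disjoint whenever $m<\alpha\|v-w\|$.

(iv) For each $h$, the law of $\sigma$ is invariant under translations, rotations by 90 degrees and reflections in the axes.

### 2.2. The theorem and some special cases

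Ordinary paths take horizontal and vertical unit steps, and $*$ paths may also take diagonal steps. We write $C_v^+$ for the ordinary $+$ cluster of $v$, and $C_v^{-*}$ for its $-$ cluster in the $*$ lattice. These are empty if $v$ has the other spin. The subscript is dropped when $v=0$. Put
$$\theta(h)=P^{(h)}(|C^+|=\infty),\qquad \theta^{-*}(h)=P^{(h)}(|C^{-*}|=\infty).$$

THEOREM 2.2 (van den Berg [3]). *If $\sigma$ has a nice, finitary representation, then there is an $h_c\in\mathbb R$ such that:*

(a) *for $h>h_c$, $\theta(h)>0$ and $|C^{-*}|$ has an exponential tail;*

(b) *for $h<h_c$, $\theta^{-*}(h)>0$ and $|C^{+}|$ has an exponential tail.*

Bernoulli site percolation and the Ising model at fixed $\beta<\beta_c$ with external field $h$ are special cases. Their representations are constructed in Section 2.2.1 of [3], and play no part in the proof.

We make two observations. First, the $X$ variables for different $h$ can be coupled monotonically, so expectations of increasing functions are nondecreasing in $h$.

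Second, the *reversal* $(X_i,h,\sigma_v)\mapsto(k-X_i,-h,-\sigma_v)$ preserves all the hypotheses. A statement about $+$ clusters in the $*$ lattice therefore yields one about $-*$ clusters. Accordingly, $\mathcal C_v$ will denote the $+$ cluster of $v$ in a lattice that may be either the ordinary or the $*$ lattice, and $\mathcal C$ will denote that of the origin.

## 3. Preliminaries

### 3.1. Explorations and pivotal indices

For an increasing event $A\subset\{0,\dots,k\}^I$, let $A_j$ be the set of configurations in $A$ that leave $A$ when coordinate $j$ is set to $0$.

An *exploration* reads distinct coordinates $j_1,j_2,\dots$ of $X$. At each step, the values read so far determine whether it stops and, if not, which coordinate it reads next. It must stop after an a.s. finite number $\tau$ of steps. It *decides* an event $F$ if the values read by then determine whether $X\in F$.

The next lemma and its proof are from [20], with minor changes.

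LEMMA 3.1. *If an exploration decides $F$ and $A$ is increasing, then*
$$P(A\cap F)-P(A)P(F)\le\sum_{j}P(j\text{ is read})\,P(A_j).$$

PROOF. Let $Y$ be an independent copy of $X$. For $0\le t\le\tau$, let $Z^t$ agree with $Y$ at $j_1,\dots,j_t$ and with $X$ elsewhere. Conditionally on the first $t$ steps, $Z^t$ has law $P$, because the coordinates that were read have been replaced by fresh ones. In particular, $P(X\in F,\ Z^\tau\in A)=P(F)P(A)$. As $Z^0=X$, the left-hand side in the lemma is at most $P(Z^0\in A,\ Z^\tau\notin A)$.

On this last event, there is a $t<\tau$ with $Z^t\in A$ and $Z^{t+1}\notin A$. These two configurations differ only at $j_{t+1}$ and $A$ is increasing, so $Z^t\in A_{j_{t+1}}$. The event $\{t<\tau,\ j_{t+1}=j\}$ depends only on the first $t$ steps. We therefore get the bound $\sum_j\sum_tP(t<\tau,\ j_{t+1}=j)\,P(A_j)$, which is the right-hand side. $\square$

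We also need one half of Russo's formula [22].

LEMMA 3.2. *Let $A$ be increasing. If $P^{(h)}(A)$ is differentiable at $h$ and $q_l'(h)\ge c>0$ for all $l$, then*
$$\frac{d}{dh}P^{(h)}(A)\ge c\sum_jP^{(h)}(A_j).$$

PROOF. Let $J\subset I$ be finite. Give each $X_j$, $j\in J$, its own parameter $h_j$, and keep the other parameters at $h$. The probability of $A$ is then a polynomial in the $q_l(h_j)$.

Let $L_j\in\{0,\dots,k,\infty\}$ be the least value of $X_j$ for which $A$ occurs, given the other coordinates. Then $A=\{X_j\ge L_j\}$ and $A_j\subset\{1\le L_j\le k\}$. When all parameters equal $h$, the partial derivative in $h_j$ is therefore
$$\sum_{l=1}^kq_l'(h)P(L_j=l)\ge cP(A_j).$$
Raising the parameters outside $J$ as well can only increase the probability of $A$. So the derivative in the lemma is at least $c\sum_{j\in J}P(A_j)$. Now let $J\uparrow I$. $\square$

### 3.2. Consequences of the finitary representation

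Put $D=(1+2/\alpha)^2$. If the first $m$ entries of the lists of $v$ and $w$ overlap, then $\|v-w\|\le m/\alpha$ by (iii). Hence
$$\text{for each } v\text{, such an overlap occurs for at most } Dm^2\text{ vertices } w\text{, including } v. \tag{1}$$

Say that $v$ *needs* $j$ if $j$ is among the first $T_v$ entries of its list. Fix $r>1$ so large that $(2+\gamma)(1-1/r)>2$. The following count is a variant of (37)–(38) in [3].

LEMMA 3.3. *There is a $C_1<\infty$ such that $\sum_vP^{(h)}(v\text{ needs }j)^{1-1/r}\le C_1$ for all $j$ and $h$.*

PROOF. By (1), at most $Dm^2$ vertices have $j$ among their first $m$ entries. If $j$ first appears in the list of $v$ at a position in $(2^s,2^{s+1}]$, then $v$ needs $j$ only if $T_v>2^s$. By (ii), the sum is at most
$$D+\sum_{s\ge0}D\,4^{s+1}\bigl(C_0\,2^{-s(2+\gamma)}\bigr)^{1-1/r}<\infty.\qquad\square$$

LEMMA 3.4. *There is an $h$ with $P^{(h)}(|\mathcal C|=\infty)=0$.*

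PROOF. Choose $m$ with $C_0m^{-2-\gamma}<1/2$, and then $h$ with $mq_1(h)<8^{-Dm^2}$. The first $m$ variables in the list of $v$ all vanish with probability greater than $1/2$. By (ii), these values must determine $\sigma_v$, and by (i) they give $\sigma_v=-1$. So a $+$ vertex has a nonzero variable among its first $m$, an event of probability at most $mq_1(h)$.

By (1), any $n$ vertices include at least $n/(Dm^2)$ whose first $m$ entries are pairwise disjoint. The probability of a self-avoiding $+$ path of $n$ vertices from the origin is thus at most $8^n(mq_1(h))^{n/(Dm^2)}$, which tends to $0$. $\square$

### 3.3. Positive association and mixing

Harris' inequality [12] states that $P(A\cap A')\ge P(A)P(A')$ for increasing events $A,A'$ of independent real variables. By (i), it applies to events that are increasing in the spins.

LEMMA 3.5. *Every translation-invariant event of the spins has probability $0$ or $1$.*

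PROOF. Let $A$ and $A'$ depend on the spins in a finite set $U$, and let $A'_z$ be the translate of $A'$ by $z$. For fixed $m$ and large $\|z\|$, the events
$$A\cap\{T_v\le m\text{ for all }v\in U\}\quad\text{and}\quad A'_z\cap\{T_v\le m\text{ for all }v\in U+z\}$$
are independent by (iii). By (ii), they differ from $A$ and $A_z'$ by events of probability at most $|U|C_0m^{-2-\gamma}$. Hence $P(A\cap A'_z)\to P(A)P(A')$ as $\|z\|\to\infty$. So the spin field is mixing, and therefore ergodic. $\square$

### 3.4. Geometry of clusters

We use two standard planar facts (see [16], Chapter 2).

(P1) Suppose that an ordinary path and a $*$ path in $B(n)$ have four distinct endpoints, which alternate along $\partial B(n)$. Then the paths share a vertex.

(P2) In every configuration, $B(n)$ has a horizontal $+$ crossing or a vertical $-*$ crossing.

Say that a cluster has *three ends* if removing some finite set from it leaves at least three infinite components. The next lemma is the counting argument of Burton and Keane [6].

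LEMMA 3.6. *Almost surely, $C^+$ does not have three ends.*

PROOF. Call $v$ an *$R$-fork* if there is a connected set $S_v\subset C_v^+\cap(v+B(R))$ such that $C_v^+\setminus S_v$ has at least three infinite components. Any finite subset of a cluster lies in a finite connected subset. So, if the lemma fails, the origin is an $R$-fork with positive probability for some $R$.

Consider the $R$-forks in $(2R+1)\mathbb Z^2\cap B(n-R-1)$. Their sets $S_v$ are disjoint and lie in $B(n-1)$. In the graph of $+$ vertices of $B(n)$, contract each $S_v$ to a vertex $s_v$. Then $s_v$ is connected to three vertices of $\partial B(n)$, one from each of three infinite components of $C_v^+\setminus S_v$. Every path between two of these passes through $s_v$, since the other contracted sets are connected and disjoint from $S_v$.

Take a spanning tree of each component of this graph, and repeatedly delete leaves that are not in $\partial B(n)$. In the remaining forest every $s_v$ has degree at least $3$. A finite forest has at least as many leaves as vertices of degree at least $3$. So the number of forks considered is at most $|\partial B(n)|=8n$. By translation invariance its expectation is of order $n^2$, a contradiction. $\square$

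## 4. Proof of Theorem 2.2

### 4.1. Exponential decay

With $r$ as in Section 3.2, put
$$\psi_n(h)=P^{(h)}(|\mathcal C|\ge n),\qquad M_n(h)=1+\bigl(E^{(h)}[(|\mathcal C|\wedge n)^r]\bigr)^{1/r}.$$
Both are nondecreasing in $h$, and $M_n(h)$ is nondecreasing in $n$.

LEMMA 4.1. *Suppose that $q_l'\ge c>0$ on $[a,b]$ for all $l$. Then there are $\kappa>0$ and $C_2\ge1$ such that, for $n\ge1$ and $a\le h'<h\le b$,*
$$\psi_n(h')\le C_2\exp\Bigl(-\kappa\,(h-h')\,\frac{n}{M_n(h)}\Bigr). \tag{2}$$

PROOF. Fix a parameter in $[a,b]$, and let $A=\{|\mathcal C|\ge n\}$. Let $G$ contain each vertex of $B(n)$ with probability $1/n$, independently of the other vertices and of $X$. Let $F$ be the event that a $+$ path in $B(n)$ joins $0$ to $G$.

On $A$, at least $n$ vertices are joined to $0$ by $+$ paths in $B(n)$. So $P(A\cap F)\ge(1-e^{-1})\psi_n$. Also $P(F)\le E[|\mathcal C|\wedge n]/n\le M_n/n$. Hence
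$$P(A\cap F)-P(A)P(F)\ge\Bigl(\frac12-\frac{M_n}{n}\Bigr)\psi_n. \tag{3}$$

Given $G$, we explore as follows. To *visit* $v$ is to read the first $T_v$ variables in its list, skipping those already read. Using a fixed ordering of $B(n)$, visit the vertices of $G$. Then keep visiting unvisited vertices of $B(n)$ adjacent to a visited $+$ vertex, until none is left. This exploration decides $F$.

A vertex $v$ is visited only if $v\in G$ or $G$ meets $\mathcal C_w$ for some neighbor $w$ of $v$. Given $X$, this has probability at most $W_v/n$, where
$$W_v=1+\sum_{w\sim v}(|\mathcal C_w|\wedge n).$$
There are at most eight neighbors, so $(E[W_v^r])^{1/r}\le8M_n$ by translation invariance. An index is read only if some visited vertex needs it. Hölder's inequality and Lemma 3.3 now give
$$P(j\text{ is read})\le\frac1n\sum_vE\bigl[W_v\mathbf 1_{\{v\text{ needs }j\}}\bigr]\le\frac{8M_n}{n}\sum_vP(v\text{ needs }j)^{1-1/r}\le\frac{8C_1M_n}{n}. \tag{4}$$

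Apply Lemma 3.1 for each value of $G$ and average, noting that $A$ does not depend on $G$. Together with (3), (4) and Lemma 3.2, this yields
$$\psi_n'\ge\kappa\Bigl(\frac{n}{M_n}-2\Bigr)\psi_n,\qquad\kappa:=\frac{c}{16C_1},$$
wherever the monotone function $\psi_n$ is differentiable, hence almost everywhere in $[a,b]$.

We may assume that $\psi_n(h')>0$. The increment of a nondecreasing function is at least the integral of its derivative, and $M_n\le M_n(h)$ on $[h',h]$. Therefore
$$\log\psi_n(h)-\log\psi_n(h')\ge\kappa(h-h')\Bigl(\frac{n}{M_n(h)}-2\Bigr).$$
Since $\psi_n(h)\le1$, (2) follows with $C_2=e^{2\kappa(b-a)}$. $\square$

PROPOSITION 4.2. *If $P^{(\bar h)}(|\mathcal C|=\infty)=0$, then $|\mathcal C|$ has an exponential tail under $P^{(h)}$ for every $h<\bar h$.*

PROOF. Each $q_l$ is $C^1$ and strictly increasing, so every interval has a subinterval on which $q_l'>0$. Shrinking $k$ times, we find $a<b$ in $[h,\bar h]$ to which Lemma 4.1 applies. Put $\eta=(b-a)/5$. It suffices to show that
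$$\sup_nM_n(a+\eta)<\infty, \tag{5}$$
because (2), applied between $a$ and $a+\eta$, then shows that $\psi_n(h)\le\psi_n(a)$ decays exponentially.

Choose $\varepsilon\in(0,1)$ so small that $C_2e^{-\kappa\eta/(2\varepsilon)}\le(\varepsilon/4)^r$. At parameter $b$ the cluster is a.s. finite, so $M_n(b)/n\to0$ by bounded convergence. Choose $N$ with $M_N(b)\le\varepsilon N$, and set
$$n_i=2^iN,\qquad h_0=b,\qquad h_{i+1}=h_i-\eta\,(i+1)2^{-i}.$$
Since $\sum_{i\ge0}(i+1)2^{-i}=4$, every $h_i$ exceeds $a+\eta$. Thus (5) follows from
$$M_{n_i}(h_i)\le(2-2^{-i})\,\varepsilon N,\qquad i\ge0, \tag{6}$$
which we prove by induction.

The case $i=0$ is the choice of $N$. If (6) holds for $i$, then (2) gives
$$\psi_{n_i}(h_{i+1})\le C_2\,e^{-\kappa\eta(i+1)/(2\varepsilon)}\le(\varepsilon/4)^{r(i+1)}.$$
Now $|\mathcal C|\wedge2n\le(|\mathcal C|\wedge n)+n\mathbf 1_{\{|\mathcal C|\ge n\}}$. By the triangle inequality in $L^r$ and monotonicity in the parameter,
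$$M_{n_{i+1}}(h_{i+1})\le M_{n_i}(h_i)+n_i(\varepsilon/4)^{i+1}\le(2-2^{-i}+2^{-i-2})\,\varepsilon N.$$
This gives (6) for $i+1$. $\square$

### 4.2. Non-coexistence

PROPOSITION 4.3. *There is no $h$ for which both $\theta(h)>0$ and $\theta^{-*}(h)>0$.*

PROOF. Suppose that both are positive, and put $\rho=(\theta(h)/8)^3$. By Lemma 3.5, an infinite $-*$ cluster exists a.s. Choose $K$ such that $B(K)$ meets one with probability at least $1-(\rho/6)^8$.

Let $n>K+1$. The corners and the midpoints of the sides divide $\partial B(n)$ into eight half-sides $H_1,\dots,H_8$. We list them in cyclic order and include their endpoints. The symmetries in (iv) permute them transitively.

Let $U_i$ be the event that a $+$ path in $B(n)$ joins $0$ to $H_i$. Then $P(U_i)\ge\theta(h)/8$, so Harris' inequality gives $P(U_1\cap U_3\cap U_5)\ge\rho$.

Let $V_i$ be the event that a $-*$ path in $B(n)$ joins $B(K)$ to $H_i$. The complements $V_i^c$ are increasing and equally likely. By Harris' inequality again,
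$$P(V_i^c)^8\le P(V_1^c\cap\dots\cap V_8^c)\le(\rho/6)^8.$$
Consequently,
$$P(U_1\cap V_2\cap U_3\cap V_4\cap U_5\cap V_6)\ge\rho-3\cdot\rho/6=\rho/2. \tag{7}$$

On the event in (7), choose six such paths, with endpoints $y_i\in H_i$. Consecutive endpoints have opposite spins, so $y_1,\dots,y_6$ are distinct and in cyclic order. Any two of $y_2,y_4,y_6$ are joined by a $*$ path in $B(n)$ that uses only $-$ vertices and vertices of $B(K)$. By (P1), no two of $y_1,y_3,y_5$ are joined by a $+$ path in $B(n)\setminus B(K)$.

Follow each of the three $+$ paths from its last exit from $B(K)$. This shows that the following event $E_n$ occurs:

> There are three vertices in $C^+\cap\partial B(K+1)$ such that $+$ paths in $B(n)\setminus B(K)$ join each of them to $\partial B(n)$, but join no two of them to each other.

A triple that works for $n+1$ also works for $n$. So the events $E_n$ decrease, and $P(\bigcap_nE_n)\ge\rho/2$ by (7). There are finitely many triples, so on this intersection one triple works for all $n$. Its vertices lie in three different infinite components of $C^+\setminus B(K)$. This contradicts Lemma 3.6. $\square$

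### 4.3. Completion of the proof

Apply Proposition 4.2 on the ordinary lattice and, after reversal, on the $*$ lattice. This gives
$$\theta(h')=0\ \Longrightarrow\ |C^+|\text{ has an exponential tail at every }h<h', \tag{8}$$
$$\theta^{-*}(h')=0\ \Longrightarrow\ |C^{-*}|\text{ has an exponential tail at every }h>h'. \tag{9}$$
Let $h_c=\sup\{h:\theta(h)=0\}$. By Lemma 3.4, $h_c>-\infty$.

*Proof of* (a). Let $h>h_c$, so that $\theta(h)>0$. Take $h'\in(h_c,h)$. Then $\theta(h')>0$, and Proposition 4.3 gives $\theta^{-*}(h')=0$. By (9), $|C^{-*}|$ has an exponential tail at $h$.

*Proof of* (b). By (8), $|C^+|$ has an exponential tail at every parameter below $h_c$. Suppose that $\theta^{-*}(h)=0$ for some $h<h_c$, and take $h'\in(h,h_c)$. By (9), $|C^{-*}|$ also has an exponential tail at $h'$. But (P2) and translation invariance give
$$1\le(2n+1)\bigl(P^{(h')}(|C^+|>2n)+P^{(h')}(|C^{-*}|>2n)\bigr)$$
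for all $n$, which is impossible. Hence $\theta^{-*}(h)>0$ for all $h<h_c$.

Finally, Lemma 3.4 and reversal provide an $h$ with $\theta^{-*}(h)=0$. By (b), $h_c\le h<\infty$. $\square$

REMARK. Proposition 4.2 makes no use of planarity, rotations or reflections. Proposition 4.3 uses only (iv), ergodicity and positive association, so it holds for every spin field with these three properties.
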